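\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}[theorem]

\begin{document}
\title{On the smallest maximal sets of mutually orthogonal partial Latin squares: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donovan, Grannell and Yaz{\i}c{\i} determined the least number of filled cells in a maximal set of $k$ mutually orthogonal partial Latin squares of order $n$, together with the extremal systems, for $k=2$, $n\ge21$ and for $k=3$, $n\ge44$. We give a short proof that treats all $k$ and all residues of $n$ at once. If $n=(k+1)s+r$ with $0\le r\le k$, then at least $(k+1-r)s^2+r(s+1)^2$ cells are filled. For $n>k$, equality holds precisely when the system is a disjoint union of $k+1$ complete systems of orders $s$ or $s+1$. This also proves their conjecture for $k\ge4$. Both the bound and the structure come from one exchange inequality for a set of maximum weight.
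\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is about how few cells can be filled in $k$ mutually orthogonal partial Latin squares of order $n$ that admit no further entry. Horak and Rosa \cite{HR} showed that the answer for one square is $\lceil n^2/2\rceil$. Donovan, Grannell and Yaz{\i}c{\i} \cite{DGY1,DGY2} found the answer and the extremal systems for $k=2$ when $n\ge21$, and for $k=3$ when $n\ge44$. They conjectured the corresponding statement for every $k$ and all large $n$. We prove their theorem and their conjecture by a single short argument.

Our notation follows \cite{DGY2}. For $k,n\ge1$, a $k$-OPLS($n$) is an $n\times n$ array whose cells are either empty or hold a $k$-tuple, with $n$ symbols available for each coordinate, subject to two rules. Tuples in the same row or column agree in no coordinate, and tuples in any two cells agree in at most one coordinate. If every cell is filled, the array is a $k$-OLS($n$), that is, $k$ superimposed mutually orthogonal Latin squares. If no further cell can be filled without breaking the rules, the array is \emph{maximal} and is called a $k$-MOPLS($n$). A $k$-MOPLS($n$) is \emph{minimal} if no other has fewer filled cells.

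Throughout we write $n=(k+1)s+r$ with $0\le r\le k$, and put
\begin{equation}\label{eq:Phi}
\Phi=(k+1-r)s^2+r(s+1)^2=(2s+1)n-(k+1)s(s+1).
\end{equation}
This is the number of cells filled by the following construction from \cite{DGY2}.

\medskip
\noindent\textbf{Construction 1.}~Take $k+1$ arrays, of which $r$ are $k$-OLS($s+1$)s and the rest are $k$-OLS($s$)s. Give them pairwise disjoint sets of rows, of columns, and of symbols in each coordinate, and leave all other cells of the resulting $n\times n$ array empty.
\medskip

It is convenient to regard a $k$-OPLS($n$) as a block design. There are $k+2$ disjoint \emph{groups} of $n$ \emph{points}: the rows, the columns, and the symbols of each coordinate. A filled cell gives a \emph{block} consisting of its row, its column and its $k$ symbols. The rules then say that two points lie in at most one common block. The array is a $k$-OLS($n$) when every two points from different groups do lie in a block.

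Two distinct points in a common block are \emph{adjacent}, or \emph{neighbours}, and $N(x)$ is the set of neighbours of $x$. The \emph{frequency} $f(x)$ is the number of blocks through $x$. Call a set of points \emph{free} if no two of its points are adjacent or lie in the same group. A free set meeting every group is just a block that could be added. So an array with $F$ filled cells has the following properties.
\begin{itemize}
\item[(P1)] Each point $x$ has exactly $f(x)$ neighbours in every group other than its own, and the frequencies in any group sum to $F$.
\item[(P2)] The array is maximal if and only if every free set misses some group.
\end{itemize}
In particular Construction 1 is maximal, since among $k+2$ points from different groups, two belong to the same one of the $k+1$ ingredients.

The proofs in \cite{DGY2} estimate frequencies along maximum transversals of empty cells, separately for $k=2$ and $k=3$. They then determine the least and greatest frequencies according to the residue of $n$, and obtain the structure by induction on $k$.

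There is also relevant earlier work in coding theory. By (P2), the blocks of a $k$-MOPLS($n$) form an $n$-ary code of length $k+2$ and covering radius at most $k$; see \cite{Q} for non-extendable codes in general. Rodemich \cite{Rod} proved in 1970 that every code with these parameters has at least $n^2/(k+1)$ words. Haas, Schlage-Puchta and Quistorff \cite{HSQ} gave a short proof using transversals of partition matrices, which are our free sets; see also \cite{HHS}. As we recall it, their proof builds a nested sequence of free sets by repeatedly adding an available point of least frequency. One then sorts the points of an unused group by the stage at which they became unavailable, and applies convexity. The use of free sets of small frequency, and of a count over a missed group, should be credited to them. That argument can also be made to give $F\ge\Phi$, so we claim no novelty for the inequality itself.

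What we add is a choice of weights which replaces the recursion, the sorting and the convexity by one sum. The only tool is the standard fact that an independent set of maximum weight cannot be improved by exchanging in one vertex. (Weighted partial independent transversals are studied, for other purposes, in \cite{ABZ}.) When the bound is attained, each exchange produces another set of maximum weight, and this yields the extremal structure without induction or a division into cases. No outside result is used, except that the corollaries need the existence of the ingredients for Construction~1.

\section{\textit{k}-MOPLS}\label{sec:bound}
Give each point $x$ the \emph{weight}
\[w(x)=2s+1-f(x),\]
and let $w(S)$ be the total weight of a set $S$. Weights may be negative, and the empty set is free. A free set of maximum weight will be called \emph{heaviest}. Since $f(x)$ is an integer,
\begin{equation}\label{eq:point}
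f(x)w(x)=s(s+1)-(f(x)-s)(f(x)-s-1)\le s(s+1),
\end{equation}
with equality exactly when $f(x)\in\{s,s+1\}$.

\begin{theorem}\label{th:bound}
The number $F$ of filled cells in any $k$-MOPLS($n$) satisfies $F\ge\Phi$.
\end{theorem}
\begin{proof}
Let $A$ be a heaviest set. By (P2) it misses some group $X$, so $|A|\le k+1$. For each $x\in X$ the set
\[A_x=(A\setminus N(x))\cup\{x\}\]
is free. Hence $w(A_x)\le w(A)$, that is,
\begin{equation}\label{eq:exchange}
w(x)\le w(A\cap N(x)).
\end{equation}
Sum over $x\in X$. By (P1), each $a\in A$ is counted $f(a)$ times on the right, so (\ref{eq:point}) gives
\begin{equation}\label{eq:main}
(2s+1)n-F=\sum_{x\in X}w(x)\le\sum_{a\in A}f(a)w(a)\le(k+1)s(s+1).
\end{equation}
By (\ref{eq:Phi}), this says that $F\ge\Phi$.
\end{proof}

\section{Minimal \textit{k}-MOPLS}\label{sec:structure}
We now show that only Construction 1 attains the bound.

\begin{theorem}\label{th:structure}
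Suppose that $n>k$. A $k$-MOPLS($n$) has exactly $\Phi$ filled cells if and only if it is given by Construction 1.
\end{theorem}

Construction 1 does fill $\Phi$ cells. For the converse, assume that $F=\Phi$, and note that $s\ge1$. For \emph{every} heaviest set $A$, with missed group $X$, equality now holds throughout (\ref{eq:main}), and hence in each instance of (\ref{eq:exchange}). This has three consequences.
\begin{itemize}
\item[(a)] \emph{The set $A$ has $k+1$ points, each of frequency $s$ or $s+1$.} This is equality in the last step of (\ref{eq:main}), as $s(s+1)>0$.
\item[(b)] \emph{Each $x\in X$ has exactly one neighbour in $A$, and replacing that neighbour by $x$ gives a heaviest set.} Indeed, equality in (\ref{eq:exchange}) makes $A_x$ heaviest, so $|A_x|=|A|$ by (a). We call this move \emph{inserting} $x$.
\item[(c)] \emph{For any group $Y$, some heaviest set misses $Y$ and contains $A\setminus Y$.} If $Y=X$, take $A$. Otherwise the point of $A$ in $Y$ has at least $s\ge1$ neighbours in $X$, and we insert one of them. We call this move \emph{vacating} $Y$.
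\end{itemize}

\begin{lemma}\label{lem:common}
If $n>k$ and $F=\Phi$, then two points from different groups that have a common neighbour are adjacent.
\end{lemma}
\begin{proof}
Suppose that $u$ and $v$ are non-adjacent points from different groups with a common neighbour $z$, which must lie in a third group. Starting from any heaviest set, vacate the group of $u$ and insert $u$. Next vacate the group of $v$ and insert $v$; neither move removes $u$. Finally vacate the group of $z$. The resulting heaviest set contains two neighbours of $z$, contrary to (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
Let $B$ be a block and let $V\supseteq B$ be the set of points with a neighbour in $B$. By Lemma \ref{lem:common}, each point of $V$ is adjacent to all points of $B$ outside its own group. Take $x\in V$, any point $y$ in a second group, and the point $b\in B$ in a third group. Since $x$ and $b$ are adjacent, the lemma gives
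\[y\in V\iff y\in N(b)\iff y\in N(x).\]
Thus $V$ is a connected component of the adjacency graph, and any two of its points from different groups are adjacent. It meets any two groups in the same number $m$ of points, by (P1) applied to a point of $B$ in a third group. So the blocks within $V$ form a $k$-OLS($m$), and every point of $V$ has frequency $m$.

Now let $A$ be a heaviest set. By (a), each of its $k+1$ points $a$ lies in a block, so its component is a $k$-OLS of order $f(a)\in\{s,s+1\}$. These components are distinct because $A$ is free. By (b) and (P1), their orders sum to $n$. Hence they contain every point, and exactly $r$ of them have order $s+1$. This is Construction~1.
\end{proof}

\noindent\textbf{Further consequences}\\
Expanding (\ref{eq:Phi}) gives
\begin{equation}\label{eq:excess}
\Phi=\frac{n^2+r(k+1-r)}{k+1}.
\end{equation}
So $F\ge n^2/(k+1)$. Equality forces $r=0$, hence $n>k$, and then all frequencies are $s$ by Theorem \ref{th:structure}. Conversely, if all frequencies are $n/(k+1)$, then $F=n^2/(k+1)$ by (P1). This proves the next corollary, whose cases $k=2,3$ are Theorems 2.1 and 3.2 of \cite{DGY2}.

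\begin{cor}
Every $k$-MOPLS($n$) has at least $n^2/(k+1)$ filled cells. It has exactly this many if and only if all its frequencies equal $n/(k+1)$.
\end{cor}

A $2$-OLS($m$) exists for $m\ne2,6$, a $3$-OLS($m$) exists for $m\ne2,3,6,10$, and for fixed $k$ a $k$-OLS($m$) exists for all sufficiently large $m$ (see \cite{HBK}; the last result is from \cite{CES}). So Construction 1 is available for $k=2$ when $s\ge7$, for $k=3$ when $s\ge11$, and for any $k$ when $s$ is large. Theorems \ref{th:bound} and \ref{th:structure}, with (\ref{eq:excess}), now give both the main theorem and the conjecture of \cite{DGY2}.

\begin{cor}\label{cor:main}
Suppose that $k=2$ and $n\ge21$, or that $k=3$ and $n\ge44$, or that $k$ is arbitrary and $n$ is sufficiently large in terms of $k$. Then the minimal $k$-MOPLS($n$)s are exactly the arrays of Construction 1. They have minimum frequency $\lfloor n/(k+1)\rfloor$ and $\Phi$ filled cells, where in particular
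\[\Phi=\begin{cases}
\lceil n^2/3\rceil&\text{if }k=2,\\
\lceil n^2/4\rceil&\text{if }k=3\text{ and }n\not\equiv2\pmod4,\\
n^2/4+1&\text{if }k=3\text{ and }n\equiv2\pmod4.
\end{cases}\]
\end{cor}

The result of \cite{DGY2} on balanced minimal systems is included, since the frequencies in Construction 1 are all equal just when $r=0$.

\section{Concluding remarks}
The hypothesis $n>k$ in Theorem \ref{th:structure} is needed. For $2\le n\le k$, take $n$ blocks that share one point and are otherwise disjoint. They cover the other $k+1>n$ groups, so no free set meets all of those groups. The array is therefore maximal with $n=\Phi$ filled cells, but it has a point of frequency $n>s+1$.

The proofs carry over to the vertex-balanced graphs of \cite{DGY2}. Let $G$ be a $(k+2)$-partite graph with parts of size $n$, in which each vertex $x$ has the same number $f(x)$ of neighbours in every other part. Suppose that no independent set meets all the parts, and let $F$ be the number of edges between two parts. The proofs of Theorem \ref{th:bound} and Lemma \ref{lem:common} apply unchanged, so $F\ge\Phi$. If $F=\Phi$ and $n>k$, then by the lemma a non-isolated vertex and one neighbour from each other part form a clique, which can serve as the block $B$. Hence $G$ is then a disjoint union of $k+1$ complete $(k+2)$-partite graphs, each having all parts of size $s$ or all parts of size $s+1$.

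Finally, Section \ref{sec:bound} also proves Rodemich's theorem. For an arbitrary $n$-ary code of length $k+2$ and covering radius at most $k$, take the codewords as blocks. Every free set still misses a group, but a point $a\in A$ is only known to have at most $f(a)$ neighbours in $X$. However $w(a)\ge0$, since otherwise $A\setminus\{a\}$ would be heavier than $A$. So (\ref{eq:main}) remains valid, and the code has at least $\Phi$ words.

\end{document}
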